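\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\KL}{KL}\DeclareMathOperator{\diag}{diag}
\begin{document}

\title{Asymptotic Equivalence of Stationary Gaussian Sequences\\
and White Noise for Arbitrary Spectral Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary Gaussian sequence with spectral measure $e^{g}d\mu$ is observed at
$n$ times. The measure $\mu$ is given but arbitrary, and $g$ is an unknown
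function of Sobolev smoothness $\alpha>1/2$. We prove that this experiment is
asymptotically equivalent, in Le Cam's sense, to Gaussian white noise with drift
$g$ if and only if the support of $\mu$ has no isolated point. Singular, pure
point, band-limited and long memory spectra are all covered, and neither mixing
nor ergodicity is assumed. The precision of the white noise is the
Christoffel--Darboux measure of $\mu$. The result rests on a local bound for the
Le Cam distance whose constant depends neither on $\mu$ nor on $n$. This bound
also shows how far the classical white noise model remains valid for a completely
unknown spectral density with large dynamic range. For log-spectral densities in
a Sobolev ball of smoothness $\alpha\ge4$ and radius $M_n$, equivalence holds if
and only if $M_n=o(n^{(4\alpha+1)/(4\alpha+4)})$.
\end{abstract}

{\small\noindent\textit{Key words and phrases.} Stationary Gaussian process,
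spectral measure, Le Cam distance, Christoffel--Darboux kernel, equilibrium
measure, Whittle approximation, leakage.}

\section{Introduction and main results}

Frequency domain inference treats a stationary sample as a collection of
independent observations, one for each point of a uniform frequency grid. For
Gaussian data, Golubev, Nussbaum and Zhou (2010), cited below as GNZ, justified
this for all decision problems with bounded loss. They showed that a sample of
size $n$ with smooth spectral density $f$, bounded away from zero, is
asymptotically equivalent to
\begin{equation}\label{gnz}
dZ_\omega=\log f(\omega)\,d\omega+2\pi^{1/2}n^{-1/2}dW_\omega,
\qquad\omega\in[-\pi,\pi].
\end{equation}
Their argument uses a well conditioned covariance matrix and the near
independence of distant blocks. We show that the white noise approximation needs
neither property, provided the frequency grid is adapted to the process.

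Let $\mu$ be a finite symmetric measure on the circle $[-\pi,\pi)$ with infinite
support. Write $\Gamma_n(\mu)$ for the $n\times n$ matrix with entries
$\int e^{i(k-j)\omega}d\mu(\omega)$. For a real even function $g$ with Fourier
coefficients $c_k(g)=(2\pi)^{-1}\int g(\omega)e^{-ik\omega}d\omega$, set
\[
\|g\|_\alpha^2=\sum_k(1\vee|k|)^{2\alpha}c_k(g)^2,\qquad
W^\alpha(M)=\{g:\|g\|_\alpha\le M\}.
\]
For a parameter set $\Sigma$, the time series experiment is
\[
\cE_n=\bigl(N_n(0,\Gamma_n(e^g\mu)),\ g\in\Sigma\bigr).
\]
It describes the output of an unknown smooth filter driven by an unobserved
Gaussian input with spectral measure $\mu$. Let $\varphi_0,\varphi_1,\dots$ be
the orthonormal polynomials in $e^{i\omega}$ for $\mu$. The
\emph{Christoffel--Darboux measure} is
\[
d\nu_n(\omega)=K_n(\omega)\,d\mu(\omega),\qquad
K_n(\omega)=\sum_{k=0}^{n-1}|\varphi_k(e^{i\omega})|^2 .
\]
Its total mass is $n$. Let $q_n(t)=\inf\{\omega:\nu_n([-\pi,\omega])\ge t\}$ for
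$0<t<n$. The scale experiment $\cS_n$ consists of independent observations
\[
z_j\sim N(0,J_{j,n}(g)),\qquad
J_{j,n}(g)=\int_{j-1}^je^{g(q_n(t))}dt,\qquad j=1,\dots,n.
\]
Finally, for a finite measure $\nu$, let $\cG(\nu)$ be the white noise experiment
\[
dZ=g\,d\nu+\sqrt2\,dW_\nu,
\]
in which $Z(B)\sim N(\int_Bg\,d\nu,2\nu(B))$, independently for disjoint sets
$B$. If $\mu$ is Lebesgue measure, then $d\nu_n=n\,d\omega/2\pi$, and
$\cG(\nu_n)$ is (\ref{gnz}) with $f=e^g$.

\begin{theorem}\label{th-global}
Let $\Sigma=W^\alpha(M)$, where $\alpha>1/2$ and $M>0$.
\begin{itemize}
\item[(i)] If $\supp\mu$ has no isolated point, then $\cE_n$, $\cS_n$ and
$\cG(\nu_n)$ are asymptotically equivalent.
\item[(ii)] If $\supp\mu$ has an isolated point, then $\cE_n$ is not
asymptotically equivalent to any sequence of Gaussian shift experiments.
\end{itemize}
\end{theorem}

The local version is nonasymptotic and needs no condition on the support.

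\begin{theorem}\label{th-local}
For $\alpha>1/2$ and $M>0$ there is a constant $C=C(\alpha,M)$ with the following
property. For every $\mu$, $n\ge1$, $g_0\in W^\alpha(M)$ and $0<\eps\le1$, the Le
Cam distance between any two of $\cE_n$, $\cS_n$, $\cG(\nu_n)$ over
$\Sigma=g_0+W^\alpha(\eps)$ is at most $C\eps$.
\end{theorem}

Since the constant is uniform, $\mu$ may depend on $n$ and may be supplied by a
preliminary estimator. This leads to a sharp result in which no reference measure
is known.

\begin{theorem}\label{th-range}
Let $\alpha\ge4$ and $M_n\ge1$. Consider a stationary centered Gaussian sample of
size $n$ whose spectral density $f$ satisfies $\log f\in W^\alpha(M_n)$. This
experiment is asymptotically equivalent to (\ref{gnz}) if and only if
\[
M_n=o(n^\gamma),\qquad\gamma=\frac{4\alpha+1}{4\alpha+4}.
\]
\end{theorem}

The following comments place these results in context.

\textbf{1.} \textit{Earlier equivalence results.} For Lebesgue measure, Theorem
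\ref{th-global} gives both theorems of GNZ, without the Besov condition of their
second theorem. The passage from scale regression to white noise on H\"older
classes is due to Grama and Nussbaum (1998). Butucea, Meister and Rohde (2024)
treat locally stationary processes and general Gaussian covariance models, with
eigenvalues bounded away from zero and infinity. Nussbaum and Szko{\l}a (2025)
study a quantum analogue. For spectral densities with power singularities,
parametric local asymptotic normality is known; see Cohen, Gamboa, Lacaux and
Loubes (2013), and Chong and Mies (2025) for arrays. We know of no earlier white
noise approximation for singular or band-limited spectra. Theorem \ref{th-global}
applies even to a dense set of atoms, where the process is almost periodic and
not ergodic.

\textbf{2.} \textit{Whittle's information formula.} Take $g=h/\sqrt n$ in Theorem
\ref{th-local}. Up to an error $O(n^{-1/2})$, the local experiment is a Gaussian
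shift with Fisher information $(2n)^{-1}\int h^2d\nu_n$. If $\mu$ is regular in
the sense of Stahl and Totik (1992), with support of positive capacity, then
$\nu_n/n$ converges weakly to the equilibrium measure $\rho$ of the support
(Simon (2009)). Whittle's expression $(4\pi)^{-1}\int h^2d\omega$ thus becomes
$\frac12\int h^2d\rho$. For a spectral density which is positive exactly on
$|\omega|<B<\pi$,
\[
d\rho=\frac{\cos(\omega/2)\,d\omega}{2\pi\sqrt{\sin^2(B/2)-\sin^2(\omega/2)}},
\qquad|\omega|<B.
\]
The degrees of freedom of the empty band are therefore transferred to the
occupied one, with greatest density at its edges.

\textbf{3.} \textit{Leakage.} Dahlhaus (1988, 1990) studied peaks and troughs
that grow with $n$, and their effect on particular estimators. Theorem
\ref{th-range} concerns all procedures at once. It allows $\sup f/\inf f$ to be
as large as $\exp(n^{\gamma'})$ for any $\gamma'<\gamma$, and $\gamma\uparrow1$
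as $\alpha\to\infty$. In density estimation, by contrast, equivalence already
fails for polynomially small densities (Ray and Schmidt-Hieber (2019)). Our proof
shows that the true local precision is proportional to
$n+\sum_k|k|c_k(\log f)e^{ik\omega}$. The threshold is where the second term
starts to matter.

\textbf{4.} \textit{The conditions.} Theorem \ref{th-global} fails for
$\alpha=1/2$, for the reason found by Brown and Zhang (1998) in regression. For
Lebesgue measure and $g=Mn^{-1/2}\cos n\omega$ we have
$\Gamma_n(e^g\mu)=(1+O(1/n))\Gamma_n(\mu)$, whereas (\ref{gnz}) separates $g$
from $0$ by a fixed amount. The order $\eps$ in Theorem \ref{th-local} is
attained at $n=1$: the total variation distances between $g=\eps$ and $g=-\eps$
in $\cE_1$ and $\cG(\nu_1)$ are asymptotic to $(2/\pi e)^{1/2}\eps$ and
$\pi^{-1/2}\eps$. The restriction $\alpha\ge4$ in Theorem \ref{th-range} comes
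from our localization step, and we do not determine the threshold for smaller
$\alpha$.

\textbf{5.} \textit{Methods.} We replace the circulant approximation and the
bracketing argument of GNZ by the fact that multiplication by $\cos\omega$
commutes with the observation window up to finite rank. Simon (2009) used this
fact to compare weak limits of $\nu_n/n$ and of zero counting measures. Lemma
\ref{lem-key} is a quantitative version for rough functions, related to the
Schatten class estimates of Aleksandrov and Peller (2010). The linear correction
in Proposition \ref{prop-diag} is adapted from GNZ. Section \ref{sec-scale}
combines dyadic quantile coupling, as in Brown, Carter, Low and Zhang (2004),
with the sample splitting of Nussbaum (1996) and a multiscale estimator in the
style of Nemirovski (1985). What is new there is uniformity over all designs.
Localization by a deliberately noisy estimator is taken from Butucea, Meister and
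Rohde (2024).

\paragraph{Relations between experiments.}
For $\mathcal P=(P_g)$ and $\mathcal Q=(Q_g)$, the deficiency is
$\delta(\mathcal P,\mathcal Q)=\inf_T\sup_g\|TP_g-Q_g\|_{TV}$, with $T$ ranging
over Markov kernels. The Le Cam distance $\Delta$ is the larger of the two
deficiencies, and asymptotic equivalence means $\Delta\to0$. Reduction to a
sufficient statistic has distance zero, and restricting $\Sigma$ does not
increase $\Delta$. With $H^2(P,Q)=\int(\sqrt p-\sqrt q)^2$ we have
$\|P-Q\|_{TV}^2\le H^2\le\KL$, and $H^2$ is subadditive on products. If two
covariance matrices have eigenvalues in $[1/C,C]$, then
\begin{equation}\label{gauss}
\KL\bigl(N(0,B),N(0,B')\bigr)\le C'\|B-B'\|_{\HS}^2,
\end{equation}
where $C'$ depends only on $C$ and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt
norm. We write $a\lesssim b$ for $a\le Cb$. In Sections \ref{sec-quad} and
\ref{sec-scale} such constants depend only on $\alpha$ and $M$.

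\section{The quadrature experiment}\label{sec-quad}

All parameters are even, so we regard them as functions of $x=\cos\omega$ on the
compact set $F=\cos(\supp\mu)$. By sufficiency, $\cG(\nu_n)$ is unchanged if
$\nu_n$ is replaced by its image $\nu$ on $F$. For $\kappa>0$ define
\[
N_\kappa(u)=\sup_F|u|+\sup\Bigl(\sum_i
\frac{|u(b_i)-u(a_i)|^2}{(b_i-a_i)^\kappa}\Bigr)^{1/2},
\]
the second supremum being over points $a_1<b_1\le a_2<b_2\le\cdots$ of $F$. Fix
$\kappa$ with $0<2\kappa<\min(\alpha,1)-1/2$ and write $N=N_\kappa$.

A dyadic interval $I$ of level $k_I\ge0$ is one of the $2^{k_I}$ equal parts of
$[-1,1]$. Let $I^*$ be its $8|I|$-neighborhood, and let $\osc_I(u)$ be the
oscillation of $u$ on $I^*\cap F$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem-norm}
Uniformly in $F$:
\begin{itemize}
\item[(i)] $N(u)+N_{2\kappa}(u)\lesssim\|u\|_\alpha$;
\item[(ii)] $\sum_I(k_I+1)^4\osc_I(u)^2\lesssim N(u)^2$, the sum being over all
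dyadic intervals;
\item[(iii)] $N(u)\lesssim\delta^{\kappa/2}N_{2\kappa}(u)
+\delta^{-(1+\kappa)/2}\sup_F|u|$ for $0<\delta\le1$;
\item[(iv)] if $N(g_0)\lesssim1$ and $N(u)\le1$, then $N(e^{g_0})\lesssim1$ and
$N(e^{g_0+u}-e^{g_0})\lesssim N(u)$.
\end{itemize}
\end{lemma}

\subsection{Approximate diagonalization}

Work in the real Hilbert space of functions $\phi\in L_2(\mu)$ with
$\phi(-\omega)=\overline{\phi(\omega)}$. Let $A$ be multiplication by
$\cos\omega$, and let $P$ be the orthogonal projection onto the span of
$e^{it\omega}$, $1\le t\le n$. Since
$2Ae^{it\omega}=e^{i(t-1)\omega}+e^{i(t+1)\omega}$,
\begin{equation}\label{rank}
\operatorname{rank}\,(1-P)AP\le2 .
\end{equation}
Choose an orthonormal basis $v_1,\dots,v_n$ of the range of $P$ with
$PAv_j=\lambda_jv_j$. Write $v_j=\sum_tb_{jt}e^{it\omega}$ with real $b_{jt}$,
and transform the sample $y(1),\dots,y(n)$ by $z_j=\sum_tb_{jt}y(t)$. This map is
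invertible, and the covariance matrix of $z$ is
\[
B(g)=\bigl(\langle v_j,e^gv_k\rangle\bigr)_{j,k}.
\]
Its eigenvalues lie between $\min_Fe^g$ and $\max_Fe^g$. Let $\sigma_j$ be the
image of the probability measure $|v_j|^2d\mu$ on $F$. Since
$\sum_j|v_j|^2=K_n$, we have $\sum_j\sigma_j=\nu$. Finally let $x_j$ be a point
of $F$ nearest to $\lambda_j$.

\begin{lemma}\label{lem-key}
For every $\mu$, $n$ and $u$,
\begin{equation}\label{key}
\sum_{j=1}^n\int\bigl(u(x)-u(x_j)\bigr)^2d\sigma_j(x)\lesssim N(u)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the measure $\varpi=\sum_j\sigma_j\otimes\delta_{\lambda_j}$. Let
$I,I'$ be intervals whose union has diameter $d$, and let $c$ be the midpoint of
its convex hull. Let $P'$ project onto the span of those $v_j$ with
$\lambda_j\in I'$. Then
\[
X:=1_I(A)(1-P)AP'=(A-c)1_I(A)P'-1_I(A)P(A-c)P'.
\]
By (\ref{rank}), $X$ has rank at most two. Each term on the right has operator
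norm at most $d/2$. Also $Xv_j=1_I(A)(A-\lambda_j)v_j$ if $\lambda_j\in I'$, and
$Xv_j=0$ otherwise. Therefore
\begin{equation}\label{pair}
\operatorname{dist}(I,I')^2\,\varpi(I\times I')
\le\iint_{I\times I'}(x-\lambda)^2d\varpi=\|X\|_{\HS}^2\le2d^2 .
\end{equation}

Every pair $(x,\lambda)$ with $x\ne\lambda$ lies in a product $I\times I'$ of
distinct nonadjacent dyadic intervals of the same level whose parents are
adjacent. Each $I$ has at most three such partners. For each partner
$\operatorname{dist}(I,I')\ge|I|$ and $d\le4|I|$, so
$\varpi(I\times I')\le32$. If $x\in I\cap F$ and $\lambda_j\in I'$, then
$|x-x_j|\le2|x-\lambda_j|\le8|I|$, so $|u(x)-u(x_j)|\le\osc_I(u)$. If
$x=\lambda_j\in F$, then $x_j=x$. The left side of (\ref{key}) is thus at most
$96\sum_I\osc_I(u)^2$, and Lemma \ref{lem-norm}(ii) applies.
\end{proof}

There is a second system $(\sigma_j',x_j')$ with $\sum_j\sigma_j'=\nu$ which
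satisfies (\ref{key}). Let $\sigma_j'$ be the law of $\cos q_n(t)$ for $t$
uniform on $(j-1,j)$, and let $x_j'=\cos q_n(j-1/2)$. The cells $q_n((j-1,j))$
lie in nonoverlapping intervals, of which at most one has $0$ in its interior.
Since the cosine is monotone on either side of $0$, the squared oscillations of
$u$ over the cells have sum $\lesssim N(u)^2$. Note that
$J_{j,n}(g)=\int e^gd\sigma_j'$.

\subsection{Local experiments}

For a design $\mathbf x=(x_1,\dots,x_n)$ in $F$, let $\cS(\mathbf x)$ consist of
independent $N(0,e^{g(x_j)})$ observations. Let $\cR(\mathbf x)$ consist of
independent $N(g(x_j),2)$ observations. Until the end of Section \ref{sec-scale}
the parameter set is
\begin{equation}\label{loc}
\{g=g_0+u:\ N(u)\le\eps\},\qquad N(g_0)\lesssim1,\quad0<\eps\le1 .
\end{equation}

\begin{proposition}\label{prop-diag}
For the designs $\mathbf x$ and $\mathbf x'$ constructed above, each of the
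distances
\[
\Delta(\cE_n,\cS(\mathbf x)),\quad\Delta(\cS_n,\cS(\mathbf x')),\quad
\Delta(\cR(\mathbf x),\cG(\nu)),\quad\Delta(\cR(\mathbf x'),\cG(\nu))
\]
is $\lesssim\eps$.
\end{proposition}

\begin{proof}
Put $D(g)=\diag(e^{g(x_j)})$. For any function $h$, Bessel's inequality and
(\ref{key}) give
\[
\sum_{j,k}\langle v_k,(h-h(x_j))v_j\rangle^2\lesssim N(h)^2 .
\]
Write $B_0=B(g_0)$ and $D_0=D(g_0)$. Taking $h=e^{g_0}$ and $h=e^g-e^{g_0}$ and
using Lemma \ref{lem-norm}(iv), we get
\begin{equation}\label{BD}
\|B_0-D_0\|_{\HS}\lesssim1,\qquad
\|(B(g)-B_0)-(D(g)-D_0)\|_{\HS}\lesssim\eps .
\end{equation}
The matrix $L=(D_0^{-1/2}B_0D_0^{-1/2})^{-1/2}$ has eigenvalues bounded away from
zero and infinity, and $\|L-1\|_{\HS}\lesssim1$. The vector $LD_0^{-1/2}z$ has
covariance matrix
\[
1+LD_0^{-1/2}(B(g)-B_0)D_0^{-1/2}L=1+L(D(u)-1)L+R,\qquad\|R\|_{\HS}\lesssim\eps.
\]
The operator norm of $D(u)-1$ is $\lesssim\eps$. Hence $L(D(u)-1)L$ differs from
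$D(u)-1$ by $O(\eps)$ in Hilbert--Schmidt norm. By (\ref{gauss}), the transformed
law is within $O(\eps)$ of $N(0,D(u))$, which is a rescaling of
$\cS(\mathbf x)$. This proves the first bound.

For the second, divide the $j$-th observation in $\cS_n$ by $J_{j,n}(g_0)^{1/2}$.
Its variance becomes $\int e^ue^{g_0}d\sigma_j'/\int e^{g_0}d\sigma_j'$. The
square of the difference between this and $e^{u(x_j')}$ is
$\lesssim\int(u-u(x_j'))^2d\sigma_j'$. Now use (\ref{key}) and (\ref{gauss}).

For the last two, subtract the known drift $g_0$. Consider $n$ independent white
noises with measures $\sigma_1,\dots,\sigma_n$. If all have drift $u$, their sum
is sufficient and gives $\cG(\nu)$. If the $j$-th has the constant drift
$u(x_j)$, their total masses are sufficient and give $\cR(\mathbf x)$. The
Kullback--Leibler divergence between the two situations is one quarter of the
left side of (\ref{key}). The same argument applies to $(\sigma_j',x_j')$.
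\end{proof}

\section{From scale to location}\label{sec-scale}

We have no control over the spacing of the design points just constructed. The
next result requires none.

\begin{proposition}\label{prop-scale}
For every $n$ and every design $\mathbf x$ in $F$, we have
$\Delta(\cS(\mathbf x),\cR(\mathbf x))\lesssim\eps$ over (\ref{loc}).
\end{proposition}

Together with Proposition \ref{prop-diag}, this shows that
\begin{equation}\label{localN}
\text{$\cE_n$, $\cS_n$ and $\cG(\nu_n)$ are within distance $O(\eps)$ of each
other over (\ref{loc}).}
\end{equation}
Theorem \ref{th-local} then follows from Lemma \ref{lem-norm}(i).

For the proof of Proposition \ref{prop-scale} we may take $g_0=0$. We may also
replace $F$ by the set of design points, since restriction does not increase $N$.
The parameter set $U=\{u:N(u)\le\eps\}$ is then a compact subset of a Euclidean
space. We need the following one-dimensional lemma, proved in the Appendix.

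\begin{lemma}\label{lem-quantile}
Let $\xi$ have density $e^{-V}$ on $\mathbb R$, where $V''>0$ and
$|V'''|\le V''$. Suppose that $V''=m\ge1/4$ at the minimum of $V$. Let $T$ be the
increasing map for which $T(\xi)\sim N(0,1)$. Then, for $|\theta|\le8$,
\begin{align}
\KL(\xi+\theta,\xi)&\lesssim m\theta^2,\label{klshift}\\
H^2\bigl(T(\xi+\theta),N(\sqrt m\,\theta,1)\bigr)
&\lesssim\theta^2(1+m\theta^2)^3.\label{hshift}
\end{align}
\end{lemma}

\subsection{A dyadic transformation}

For a dyadic interval $I$ containing design points, write $j\in I$ for
$x_j\in I$. Let $L_I$ be the number of these indices, and let $\bar w_I$ be the
average of $w(x_j)$ over them.

\begin{lemma}\label{lem-tree}
There is a bijection between sufficient statistics of $\cS(\mathbf x)$ and
$\cR(\mathbf x)$, depending only on the design, with the following property.
Suppose that the parameter $w$ satisfies $N(w)\le2\eps$ and, for some
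$\Lambda\ge1$,
\begin{equation}\label{multi}
L_I\bar w_I^2\le\Lambda(k_I+1)\quad\text{for all $I$.}
\end{equation}
Then the bijection carries one law to within squared Hellinger distance
$O(\eps^2\Lambda^3)$ of the other.
\end{lemma}

\begin{proof}
In the scale model $z_j^2/2=e^{w(x_j)}\zeta_j$, with independent
$\zeta_j\sim\mathrm{Gamma}(1/2,1)$. Put
\[
S_I=\sum_{j\in I}z_j^2/2,\qquad G_I=\sum_{j\in I}\zeta_j,\qquad
\theta_I=\log(S_I/G_I).
\]
Call $I$ \emph{branching} if both its halves $l,r$ contain design points. For
such $I$ define
\[
R_I=\log\frac{S_l}{S_r},\quad\xi_I=\log\frac{G_l}{G_r},\quad
d_I=\bar w_l-\bar w_r,\quad m_I=\frac{L_lL_r}{2L_I}.
\]
Add one more index $\circ$, with $R_\circ=\log S_{[-1,1]}$,
$\xi_\circ=\log G_{[-1,1]}$, $d_\circ=\bar w_{[-1,1]}$, $m_\circ=n/2$ and
$k_\circ=0$. The vector $R$ is in bijection with the sums of $z_j^2$ at the
distinct design points, so it is sufficient.

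By the Beta--Gamma independence, the $\xi$'s are independent. Up to additive
constants, their negative log-densities are
\[
\tfrac12L_I\log(1+e^x)-\tfrac12L_lx\qquad\text{and}\qquad e^x-\tfrac12nx .
\]
These satisfy the assumptions of Lemma \ref{lem-quantile} with $m=m_I$ and
$m=m_\circ$. Moreover $|d_I|\le\osc_I(w)$, $|d_\circ|\le2\eps$, and (\ref{multi})
gives
\begin{equation}\label{md}
m_Id_I^2\lesssim\Lambda(k_I+1)\qquad\text{for all indices, including $\circ$.}
\end{equation}

\emph{Step 1: replacing the random shifts.} We have
$R_I=\xi_I+\theta_l-\theta_r$ and $R_\circ=\xi_\circ+\theta_{[-1,1]}$. Each
$\theta_I$ is a function of the $\xi_J$ with $J\subset I$. Order the indices from
fine to coarse, with $\circ$ last. By induction, the preceding $R$'s and the
preceding $\xi$'s determine each other. Given them, the next $R_I$ is therefore
$\xi_I$ plus a fixed shift. Let $R'$ have the independent coordinates
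$\xi_I+d_I$. The chain rule and (\ref{klshift}) yield
\[
\KL(R,R')\lesssim\sum_IL_I\,\E(\theta_I-\bar w_I)^2,
\]
where the sum is over all dyadic intervals containing design points.

Fix $I$. For $j\in I$ put $a_j=w(x_j)-\bar w_I$ and $p_j=\zeta_j/G_I$, and let
$s_I^2=L_I^{-1}\sum a_j^2$. Since $|a_j|\le4$,
\[
\theta_I-\bar w_I=\log\sum p_je^{a_j}=\sum p_ja_j+O\Bigl(\sum p_ja_j^2\Bigr).
\]
The weights $p_j$ are symmetric Dirichlet. Thus $\sum p_jb_j$ has mean
$L_I^{-1}\sum b_j$ and variance at most $2L_I^{-2}\sum b_j^2$ for any numbers
$b_j$. It follows that
\[
L_I\,\E(\theta_I-\bar w_I)^2\lesssim s_I^2+L_Is_I^4 .
\]
Here $\sum_Is_I^2\le\sum_I\osc_I(w)^2\lesssim\eps^2$. For the other term, the
analysis of variance gives $L_Is_I^2=2\sum_{J\subset I}m_Jd_J^2$, summed over
branching $J$. On each level, $\sum_{J\subset I}m_J\le L_I$. By the
Cauchy--Schwarz inequality and (\ref{md}),
\[
L_Is_I^4\lesssim\sum_{J\subset I}(k_J+1)^2m_Jd_J^4
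\lesssim\Lambda\sum_{J\subset I}(k_J+1)^3\osc_J(w)^2 .
\]
Each $J$ is contained in $k_J+1$ intervals $I$. Lemma \ref{lem-norm}(ii) now
shows that $\KL(R,R')\lesssim\Lambda\eps^2$.

\emph{Step 2: quantile transformation.} Apply the map $T$ of Lemma
\ref{lem-quantile} to each coordinate of $R'$. By (\ref{hshift}), (\ref{md}) and
Lemma \ref{lem-norm}(ii), the squared Hellinger distance of the result from
$\bigotimes_IN(\sqrt{m_I}\,d_I,1)$ is
\[
\lesssim\Lambda^3\sum_I(k_I+1)^3d_I^2\lesssim\Lambda^3\eps^2 .
\]
In $\cR(\mathbf x)$, with data $Y_j$, the orthogonal contrasts
$\sqrt{m_I}(\bar Y_l-\bar Y_r)$ and $\sqrt{m_\circ}\,\bar Y_{[-1,1]}$ are
sufficient and have exactly this product law.
\end{proof}

\subsection{Preliminary estimators}

\begin{lemma}\label{lem-pilot}
In each of $\cS(\mathbf x)$ and $\cR(\mathbf x)$ there is an estimator $\hat u$
with values in $U$ such that $w=u-\hat u$ satisfies (\ref{multi}) with a random
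$\Lambda$, and $\sup_{u\in U}\E\Lambda^3\lesssim1$.
\end{lemma}

\begin{proof}
In both models we can form $Y_j=u(x_j)+\eta_j$, with i.i.d.\ centered
subexponential errors. In the scale model take
$Y_j=\log z_j^2-\E\log\chi_1^2$. Let $\hat u$ be a measurable minimizer over
$v\in U$ of
\[
\Omega(v)=\max_I\frac{|\sum_{j\in I}(Y_j-v(x_j))|}{\sqrt{L_I(k_I+1)}+k_I+1}.
\]
By Bernstein's inequality, for large $t$,
\[
\Prob(\Omega(u)>t)\le\sum_{k\ge0}2^{k+1}e^{-ct(k+1)}\lesssim e^{-ct}.
\]
If $L_I\ge k_I+1$, then $\Omega(\hat u)\le\Omega(u)$ implies
$L_I\bar w_I^2\le16\,\Omega(u)^2(k_I+1)$. Otherwise $L_I\bar w_I^2\le4(k_I+1)$,
because $|w|\le2$. Take $\Lambda=4+16\,\Omega(u)^2$.
\end{proof}

\subsection{Sample splitting}

\begin{proof}[Proof of Proposition \ref{prop-scale}]
Arrange the design in increasing order. Replace each $x_{2j}$ by $x_{2j-1}$, and
delete the last point if $n$ is odd. Since $|u|\le\eps$ and
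$\sum_j(u(x_{2j})-u(x_{2j-1}))^2\lesssim\eps^2$, this changes either experiment
by $O(\eps)$. The two experiments are now products $\cS\otimes\cS$ and
$\cR\otimes\cR$ on a common half design.

To compare $\cS\otimes\cS$ with $\cS\otimes\cR$, compute $\hat u$ from the first
factor. In the second factor, divide the scale data by $e^{\hat u(x_j)/2}$, or
subtract $\hat u(x_j)$ from the regression data. Conditionally on the first
factor, the parameter is now $w=u-\hat u$. Apply the bijection of Lemma
\ref{lem-tree} or its inverse, and undo the normalization. In both directions the
total variation error is $\lesssim\eps\,\E\Lambda^{3/2}\lesssim\eps$. The
comparison of $\cS\otimes\cR$ with $\cR\otimes\cR$ is the same, with $\hat u$
computed from the second factor.
\end{proof}

\section{Globalization}

The time series itself cannot in general be split into nearly independent blocks.
The following device makes this unnecessary.

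\begin{lemma}\label{lem-glue}
Let two experiments have parameter set $\Sigma$. Let $t:\Sigma\to\mathbb R^k$,
$\sigma>0$ and $b\ge1$. Suppose that each experiment has an estimator $\hat t$
with
\[
\sup_{g\in\Sigma}\E_g\min\bigl(1,|\hat t-t(g)|_2/\sigma\bigr)\le\eta .
\]
Suppose also that their Le Cam distance is at most $\delta$ on every cell
\[
\Sigma_a=\{g\in\Sigma:|t(g)-a|_\infty\le2b\sigma\},\qquad a\in\sigma\mathbb Z^k .
\]
Then their distance over $\Sigma$ is at most $\delta+\eta+2ke^{-b^2/2}$.
\end{lemma}

\begin{proof}
Let $X$ be the data in either experiment, and let $\xi\sim N_k(0,1)$ be
independent of $X$. Round $\hat t(X)+\sigma\xi$ to a nearest point $a$ of
$\sigma\mathbb Z^k$, and apply to $X$ the kernel belonging to $\Sigma_a$.
Conditioning on $X$ shows that $(X,\hat t(X)+\sigma\xi)$ and $(X,t(g)+\sigma\xi)$
are within total variation distance $\eta$. For the second pair, $a$ is
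independent of $X$, and $g\in\Sigma_a$ with probability at least
$1-2ke^{-b^2/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-global}]
We first show that, for any symmetric Borel set $B$,
\begin{equation}\label{mass}
\nu_n(B)\uparrow\dim L_2(B,\mu)\qquad(n\to\infty).
\end{equation}
Monotonicity is clear from the definition. The function $K_n$ is the sum of the
squared moduli of an orthonormal basis for the span of any $n$ consecutive
exponentials $e^{it\omega}$. Hence $\nu_{2p+1}(B)=\operatorname{tr}(1_BP_p1_B)$,
where $P_p$ projects onto the trigonometric polynomials of degree at most $p$.
Since $P_p$ increases to the identity, (\ref{mass}) follows.

(i) Let $x\in F$, and let $I$ be an open interval containing $x$. Then $I\cap F$
is infinite, so $\nu(I)\to\infty$. Let $u$ be a Lipschitz function supported in
$I$ and equal to $1$ near $x$. By (\ref{key}) and the triangle inequality,
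\[
\Bigl(\sum_ju(x_j)^2\Bigr)^{1/2}\ge\Bigl(\int u^2d\nu\Bigr)^{1/2}-CN(u)\to\infty .
\]
So the number $L$ of points $x_j$ in $I$ tends to infinity, and the same holds
for the $x_j'$.

By (\ref{BD}), $B(g)$ is within bounded Hilbert--Schmidt distance of $D(g)$,
uniformly on $\Sigma$. The average of $z_j^2$ over $x_j\in I$ therefore has
variance $O(1/L)$, and its mean is within $O(L^{-1/2})$ of the corresponding
average of $e^{g(x_j)}$. The same is true in $\cS_n$ with the points $x_j'$, by
(\ref{key}). In $\cG(\nu)$ use $Z(I)/\nu(I)$. The functions in $\Sigma$ are
uniformly bounded and equicontinuous. Letting $I$ shrink slowly, we obtain in all
three experiments estimators of $g(x)$ which are consistent uniformly on
$\Sigma$.

Now fix $0<\eps\le1$. By Lemma \ref{lem-norm}(i) and (iii), there is $\eps'>0$
such that $g,g'\in\Sigma$ and $\sup_F|g-g'|\le\eps'$ imply $N(g-g')\le\eps$. Let
$t(g)$ list the values of $g$ on a finite subset of $F$, of size $k$. Take this
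subset so dense that $\sup_F|g-g'|\le|t(g)-t(g')|_\infty+\eps'/2$ on $\Sigma$.
Choose $b$ with $2ke^{-b^2/2}\le\eps$, and put $\sigma=\eps'/8b$. Each nonempty
cell $\Sigma_a$ is then contained in a set (\ref{loc}). As $k$ and $\sigma$ are
fixed, $\eta\to0$ in Lemma \ref{lem-glue}. By (\ref{localN}), the upper limit of
each of the Le Cam distances is $O(\eps)$, and $\eps$ was arbitrary.

(ii) Let $\omega_0$ be isolated in $\supp\mu$. Choose a smooth $\psi\in\Sigma$
which equals some $c>0$ at $\pm\omega_0$ and vanishes on the rest of the support.
Multiplication by the indicator of $\{\pm\omega_0\}$ is a projection $\Pi$ of
rank $r\in\{1,2\}$. Under $g=0$ and $g=\psi$, the vector $z$ has covariance $1$
and $1+(e^c-1)P\Pi P$ respectively. By (\ref{mass}), the trace of $P\Pi P$ tends
to $r$, so its $r$ largest eigenvalues tend to $1$. The others are zero. This
binary subexperiment therefore converges in Le Cam distance to
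$(N_r(0,1),N_r(0,e^c))$, whose log-likelihood ratio is finite, nonconstant and
bounded below. On the other hand, any limit of binary Gaussian shifts is either
perfectly informative or of the form $(N(0,1),N(d,1))$. In the latter case the
log-likelihood ratio is Gaussian or constant. Equivalent binary experiments have
the same likelihood ratio distribution, so equivalence is impossible.
\end{proof}

\section{Spectral densities with large dynamic range}

We now prove Theorem \ref{th-range}. Write $g=\log f$ and $M=M_n$. Constants no
longer depend on $M$. We may assume $M\le n^\gamma$: for sufficiency this holds
eventually, and for necessity we shall pass to a smaller ball. Since
$\gamma-\alpha/4$ decreases in $\alpha$ and $\gamma=0.85$ at $\alpha=4$,
\begin{equation}\label{expo}
Mn^{-\alpha/4}\le n^{-0.15},\qquad Mn^{-2\alpha/5}\le n^{-0.75}.
\end{equation}
Define
\[
\tau_g(\omega)=\sum_k|k|c_k(g)e^{ik\omega},
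\]
so that $\sup|\tau_g|\lesssim M=o(n)$ on $W^\alpha(M)$. Let $\mathcal T$ be the
set of trigonometric polynomials in $W^\alpha(M)$ of degree at most $n^{2/5}$.
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem-cd}
Uniformly in $g\in\mathcal T$ and $\omega$, the Christoffel--Darboux measure of
$e^gd\omega$ has Lebesgue density $(n+\tau_g(\omega)+O(n^{-4}))/2\pi$.
\end{lemma}

\subsection{A preliminary estimator}

\begin{lemma}\label{lem-est}
In the time series experiment there is an estimator $\hat g$ such that
$\|\hat g-g\|_0\le2n^{-0.29}$ with probability tending to one, uniformly on
$W^\alpha(M)$.
\end{lemma}

\begin{proof}
Let $\hat g$ maximize the likelihood over those elements of $\mathcal T$ whose
coefficients lie in $n^{-2}\mathbb Z$. The logarithm of the cardinality of this
net is $O(n^{0.4}\log n)$. Truncate the Fourier series of $g$ and round toward
zero. By (\ref{expo}), this gives a net point $g_1$ with
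$\sup|g-g_1|\lesssim n^{-0.55}$. The eigenvalues of one covariance matrix
relative to the other are $1+O(n^{-0.55})$, so the Kullback--Leibler divergence
is $O(n^{-0.1})$. We may therefore assume that $g_1$ is the true parameter.

Let $g_2$ be a net point with $h=g_2-g_1$ and $s=\|h\|_0\ge n^{-0.29}$. The
probability that $\hat g=g_2$ is at most the Hellinger affinity $\mathcal A$ of
the two laws. With $\Gamma^{(i)}=\Gamma_n(e^{g_i}d\omega)$,
\[
-4\log\mathcal A=\sum_{i=1}^2\log
\frac{\det\frac12(\Gamma^{(1)}+\Gamma^{(2)})}{\det\Gamma^{(i)}}.
\]
For any $\mu$ and any positive continuous even $\phi$,
\[
\log\frac{\det\Gamma_n(\phi\mu)}{\det\Gamma_n(\mu)}\ge\int\log\phi\,d\nu_n .
\]
Indeed, in an orthonormal eigenbasis $(e_j)$ of $P\phi P$ on the range of $P$,
the left side is $\sum_j\log\int\phi|e_j|^2d\mu$, and Jensen's inequality
applies. Let $\nu^{(i)}$ be the Christoffel--Darboux measure of
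$e^{g_i}d\omega$. Since $\log\frac12(1+e^{\pm h})=\log\cosh(h/2)\pm h/2$, Lemma
\ref{lem-cd} gives
\begin{align*}
-4\log\mathcal A
&\ge\int\log\cosh(h/2)\,d(\nu^{(1)}+\nu^{(2)})
+\frac12\int h\,d(\nu^{(1)}-\nu^{(2)})\\
&\ge\frac{c\,ns^2}{1+\sup|h|}-\frac12\|h\|_{1/2}^2-o(1).
\end{align*}
As $s\le\|h\|_\alpha\le2M$, interpolation yields
\[
\sup|h|\lesssim s(M/s)^{1/(2\alpha)},\qquad
\|h\|_{1/2}^2\lesssim s^2(M/s)^{1/\alpha}.
\]
The ratio of the second term of the lower bound to the first is thus
\[
\lesssim n^{-1}(M/s)^{1/\alpha}+n^{-1}s(M/s)^{3/(2\alpha)}
\lesssim n^{-1/2}+M/n=o(1).
\]
The first term is at least a constant times
$n\min(s^2,s^{1+1/(2\alpha)}M^{-1/(2\alpha)})\ge n^{0.42}$. A union bound over
the net completes the proof.
\end{proof}

\subsection{Sufficiency}

Suppose $M=o(n^\gamma)$. We apply Lemma \ref{lem-glue} with
\[
k=\lfloor n^{1/4}\rfloor,\quad t(g)=(c_0(g),\dots,c_{k-1}(g)),\quad
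\sigma=n^{-0.275},\quad b=\log n .
\]
In the time series, $\eta\to0$ by Lemma \ref{lem-est}. In (\ref{gnz}) the
empirical coefficients have total mean squared error $O(k/n)=o(\sigma^2)$.

Take an element of a nonempty cell, and let $g_0\in\mathcal T$ be its Fourier
series truncated at degree $k-1$. By (\ref{expo}), every $g$ in the cell satisfies
\[
\|g-g_0\|_{0.55}^2\lesssim k^{2.1}b^2\sigma^2+M^2k^{1.1-2\alpha}
\lesssim n^{-0.025}\log^2n .
\]
Apply Theorem \ref{th-local} with reference measure $e^{g_0}d\omega$, center $0$
and smoothness $0.55$. Uniformly over the cells, the time series is within $o(1)$
of $\cG(w\,d\omega)$, where $w=n/2\pi+O(M)$ by Lemma \ref{lem-cd}.

It remains to compare $\cG(w\,d\omega)$ with $\cG(w_0\,d\omega)$, where
$w_0=n/2\pi$. Each is equivalent to two independent copies with half the density.
From any one such copy, the projection estimator $\tilde g$ with cutoff
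\[
d=\lceil(nM^2)^{1/(2\alpha+1)}\rceil
\]
has $\E\|\tilde g-g\|_0^2\lesssim d/n+M^2d^{-2\alpha}\lesssim d/n$. Write the
other copy as $\frac12\sqrt w\,g\,d\omega+dW$ and add
$\frac12(\sqrt{w_0}-\sqrt w)\tilde g\,d\omega$. The conditional law of the result
differs from that of $\frac12\sqrt{w_0}\,g\,d\omega+dW$ by an expected
Kullback--Leibler divergence of order at most
\begin{equation}\label{rate}
\frac{M^2}{n}\cdot\frac dn\asymp(M/n^\gamma)^{(4\alpha+4)/(2\alpha+1)}\to0 .
\end{equation}
Converting the two copies in turn, in either direction, shows that the Le Cam
distance tends to zero. Lemma \ref{lem-glue} now gives the equivalence.

\subsection{Necessity}

Suppose that $M_n/n^\gamma$ does not tend to zero. Passing to a subsequence and a
smaller ball, we may assume $M=cn^\gamma$ with $0<c\le1$. Then
$d\asymp n^{3/(2\alpha+2)}$ and $M/n\asymp d^{-1/2}$. Put
$g_0=(M/2)\cos\omega$, so that $\tau_{g_0}\ge M/4$ for $|\omega|\le\pi/3$.

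Place $d$ disjoint translates of one smooth bump in $(0,\pi/3)$, each of width
$\pi/3d$ and height $c_1(d/n)^{1/2}$. Extend them to even functions
$\psi_1,\dots,\psi_d$, and set
\[
g_s=g_0+\sum_is_i\psi_i,\qquad s\in\{-1,1\}^d .
\]
We have $\|g_s-g_0\|_\alpha\lesssim c_1(d/n)^{1/2}d^\alpha\lesssim c_1M$, so
$g_s\in W^\alpha(M)$ if $c_1$ is small. Also
$\|g_s-g_0\|_1^2\lesssim d^3/n\to0$. By Theorem \ref{th-local} and Lemma
\ref{lem-cd}, the time series over this family is within $o(1)$ of
$\cG(w\,d\omega)$, where $w\ge w_0(1+c_2d^{-1/2})$ on the supports of the bumps.

In $\cG(w_0\,d\omega)$, the sufficient statistics are independent
$N(s_i\lambda,1)$ variables with $\lambda^2=\frac12\int\psi_i^2w_0\asymp1$. In
$\cG(w\,d\omega)$ they are independent $N(s_i\lambda_i,1)$ variables with
$\lambda_i\ge\lambda(1+c_3d^{-1/2})$. Let $p=\Phi(-\lambda)$, where $\Phi$ is the
standard normal distribution function. Give $s$ the uniform prior, and let the
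loss be $1$ if more than $dp$ signs are estimated wrongly and $0$ otherwise. The
posterior is a product measure, so the coordinatewise sign rule minimizes the
number of errors stochastically and is a Bayes rule. The Bayes risk in
$\cG(w_0\,d\omega)$ is $\Prob(\mathrm{Bin}(d,p)>dp)\to1/2$. In $\cG(w\,d\omega)$
it is at most $\Prob(\mathrm{Bin}(d,p-c_4d^{-1/2})>dp)$, whose upper limit is
less than $1/2$ by the central limit theorem. The Le Cam distance thus stays
bounded away from zero along the subsequence. This proves Theorem
\ref{th-range}.

\section{Appendix: auxiliary statements and analytic facts}

\subsection{Proof of Lemma \ref{lem-norm}}

(i) Put $\beta=2\kappa+1/2<\min(\alpha,1)$, and view $u$ as a function of
$\omega$. For an interval $J=[\omega,\omega']$, the inequality of Garsia,
Rodemich and Rumsey (1970) gives
\[
|u(\omega)-u(\omega')|^2\lesssim|J|^{2\beta-1}\iint_{J\times J}
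\frac{|u(s)-u(t)|^2}{|s-t|^{1+2\beta}}\,ds\,dt .
\]
For nonoverlapping $J\subset[0,\pi]$, the double integrals have sum
$\lesssim\|u\|_\beta^2$. On $[0,\pi]$ we have
$|\omega-\omega'|^2\lesssim|\cos\omega-\cos\omega'|$, and hence
$|J|^{2\beta-1}\lesssim|\cos\omega-\cos\omega'|^{2\kappa}$. Together with
$\sup|u|\lesssim\|u\|_\beta$, this bounds $N_{2\kappa}(u)$, and therefore $N(u)$.

(ii) The intervals $I^*$ of level $k$ have length $O(2^{-k})$ and split into $18$
families of disjoint intervals. Hence
$\sum_{k_I=k}\osc_I(u)^2\lesssim2^{-k\kappa}N(u)^2$. Multiply by $(k+1)^4$ and
sum.

(iii) In the definition of $N$, intervals of length at most $\delta$ contribute
at most $\delta^\kappa N_{2\kappa}(u)^2$ to the sum. There are at most $2/\delta$
others, and each contributes at most $4\delta^{-\kappa}\sup_F|u|^2$.

(iv) Use $N(uv)\lesssim N(u)N(v)$, the local Lipschitz property of the
exponential, and $e^{g_0+u}-e^{g_0}=e^{g_0}(e^u-1)$. \qed

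\subsection{Proof of Lemma \ref{lem-quantile}}

We may assume that the minimum of $V$ is at $0$. The condition on $V'''$ gives
\[
V''(x+t)\le e^{|t|}V''(x),\qquad V''(x)\le m+|V'(x)| .
\]
Integration by parts shows that $\E V'(\xi)=0$, $\E V'(\xi)^2=\E V''(\xi)$ and
$\E V'(\xi)^4=3\E V'(\xi)^2V''(\xi)$. Consequently $\E V''(\xi)\lesssim m$ and
$\E V'(\xi)^4\lesssim m^2$. The divergence in (\ref{klshift}) equals
$\E(V(\xi+\theta)-V(\xi))$, so Taylor's formula proves (\ref{klshift}).

For bounded $m$, (\ref{hshift}) follows by comparing both laws with $N(0,1)$. Let
$m$ be large and put $b=m^{1/8}$. If $\sqrt m|\theta|>b/4$, then
$\theta^2(m\theta^2)^3\ge16^{-4}$ and there is nothing to prove. So assume
$\sqrt m|\theta|\le b/4$.

Write $s=\sqrt m\,x$. For $|s|\le2b$ we have
$V(x)-V(0)=s^2/2+O(|s|^3/\sqrt m)$. By convexity, the density of $\sqrt m\,\xi$
decays at least exponentially beyond $\pm2b$, and the mass there is
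$O(e^{-2b^2})$. On $|s|\le2b$ this density therefore equals the standard normal
density times $1+O((1+|s|^3)/\sqrt m)$. After integration, both tail
probabilities at $0\le s\le b$ equal $\Phi(-s)(1+O((1+s^3)/\sqrt m))$. The
derivative of $-\log\Phi(-s)$ is of exact order $1+|s|$ for $s\ge-1$. We obtain
\begin{equation}\label{tusnady}
|T(x)-s|\lesssim(1+s^2)/\sqrt m,\qquad|s|\le b .
\end{equation}
This is a standard type of quantile inequality; cf.\ Mason and Zhou (2012).

Let $p_\theta$ be the density of $\xi+\theta$, and let $q_\theta$ be the density
of the image of $N(\sqrt m\,\theta,1)$ under $T^{-1}$. Then $p_0=q_0$. For
$|s|\le b$, (\ref{tusnady}) and $V'(x)=mx+O(mx^2)$ yield
\[
\log\frac{p_\theta(x)}{q_\theta(x)}
=V(x)-V(x-\theta)-\sqrt m\,\theta T(x)+\frac{m\theta^2}2
=O\bigl(|\theta|(1+s^2+m\theta^2)\bigr).
\]
Use $(\sqrt p-\sqrt q)^2\le(p+q)\log^2(p/q)$ and $|s|\le|T(x)|+1$ on this region.
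The fourth moments of $s$ under $p_\theta$ and of $T$ under $q_\theta$ are
$O(1+m^2\theta^4)$. The region thus contributes $O(\theta^2(1+m\theta^2)^2)$ to
$H^2$.

On $B=\{|s|>b\}$, differentiate $\sqrt{p_t}$ with respect to $t$ between $0$ and
$\theta$. Minkowski's inequality gives
\[
\int_B(\sqrt{p_\theta}-\sqrt{p_0})^2
\le\theta^2\,\E\bigl[V'(\xi)^2;\sqrt m|\xi|>b/2\bigr]
\lesssim\theta^2m\,\Prob(\sqrt m|\xi|>b/2)^{1/2}\lesssim\theta^2 .
\]
The same bound holds for $q_\theta$, because its score is
$\sqrt m(T-\sqrt m\,t)$ and $B\subset\{|T|>b-1\}$. Since $p_0=q_0$, the set $B$
contributes $O(\theta^2)$. \qed

\subsection{Proof of Lemma \ref{lem-cd}}

Let $k=\lfloor n^{2/5}\rfloor$ and $c_j=c_j(g)$. Put
$G(z)=c_0/2+\sum_{j=1}^kc_jz^j$, so that $g=2\operatorname{Re}G$ and
$\tau_g=2\operatorname{Re}(zG')$ on the unit circle. Let $T_p$ be the Taylor
polynomial of degree $p$ of the exponential, and define
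\[
Q(z)=e^{-c_0/2}\prod_{j=1}^kT_{p_j}(-c_jz^j),\qquad
p_j=\lceil C(|c_j|+\log n)\rceil .
\]
Its degree is $\sum_jjp_j\lesssim M+k^2\log n=o(n)$. For $|z|\le1+1/k$ we have
$|c_jz^j|\le e|c_j|$. In view of
$|e^{-\zeta}T_p(\zeta)-1|\le e^{2|\zeta|}|\zeta|^{p+1}/(p+1)!$, each factor has
relative error at most $n^{-6}$ on this disc if $C$ is large. Hence
$Q=e^{-G+R}$ there, with $R$ analytic and $|R|\lesssim n^{-5}$. By Cauchy's
estimate, $|R'|\lesssim n^{-4}$ on the unit circle.

The real polynomial $Q$ has no zero in the closed unit disc. For the
Bernstein--Szeg\H o measure $|Q|^{-2}d\omega$ we therefore have
$\varphi_n(z)=(2\pi)^{-1/2}z^nQ(1/z)$. The Christoffel--Darboux formula (Simon
(2005), Theorem 2.2.7) reads
\[
\sum_{j<n}|\varphi_j(z)|^2
=\frac{|Q(z)|^2-|z^nQ(1/z)|^2}{2\pi(1-|z|^2)} .
\]
Letting $|z|\to1$, we find that the Christoffel--Darboux measure of
$|Q|^{-2}d\omega$ has density
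\[
\frac{n-2\operatorname{Re}(zQ'/Q)}{2\pi}=\frac{n+\tau_g+O(n^{-4})}{2\pi}.
\]
Finally, $e^g=|Q|^{-2}(1+O(n^{-5}))$. For any measure $\mu$, $K_n(\omega)$ is the
maximum of $|p(e^{i\omega})|^2/\int|p|^2d\mu$ over polynomials $p$ of degree less
than $n$. Passing from $|Q|^{-2}$ to $e^g$ thus changes the density by a factor
$1+O(n^{-5})$. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aleksandrov, A. B. and Peller, V. V. (2010). Functions of operators under
perturbations of class $S_p$. \emph{J. Funct. Anal.} 258.

Brown, L. D., Carter, A. V., Low, M. G. and Zhang, C.-H. (2004). Equivalence
theory for density estimation, Poisson processes and Gaussian white noise with
drift. \emph{Ann. Statist.} 32, 2074--2097.

Brown, L. D. and Zhang, C.-H. (1998). Asymptotic nonequivalence of nonparametric
experiments when the smoothness index is 1/2. \emph{Ann. Statist.} 26, 279--287.

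Butucea, C., Meister, A. and Rohde, A. (2024). Asymptotic equivalence of locally
stationary processes and bivariate Gaussian white noise. arXiv:2410.05751.

Chong, C. H. and Mies, F. (2025). Likelihood asymptotics of stationary Gaussian
arrays. arXiv:2502.09229.

Cohen, S., Gamboa, F., Lacaux, C. and Loubes, J.-M. (2013). LAN property for some
fractional type Brownian motion. \emph{ALEA} 10. arXiv:1111.1077.

Dahlhaus, R. (1988). Small sample effects in time series analysis: a new
asymptotic theory and a new estimate. \emph{Ann. Statist.} 16, 808--841.

Dahlhaus, R. (1990). Nonparametric high resolution spectral estimation.
\emph{Probab. Theory Related Fields} 85.

Garsia, A. M., Rodemich, E. and Rumsey, H. (1970). A real variable lemma and the
continuity of paths of some Gaussian processes. \emph{Indiana Univ. Math. J.} 20.

Golubev, G. K., Nussbaum, M. and Zhou, H. H. (2010). Asymptotic equivalence of
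spectral density estimation and Gaussian white noise. \emph{Ann. Statist.} 38,
181--214. arXiv:0903.1314.

Grama, I. and Nussbaum, M. (1998). Asymptotic equivalence for nonparametric
generalized linear models. \emph{Probab. Theory Related Fields} 111.

Mason, D. M. and Zhou, H. H. (2012). Quantile coupling inequalities and their
applications. \emph{Probab. Surv.} 9.

Nemirovski, A. S. (1985). Nonparametric estimation of smooth regression
functions. \emph{Soviet J. Comput. Systems Sci.} 23.

Nussbaum, M. (1996). Asymptotic equivalence of density estimation and Gaussian
white noise. \emph{Ann. Statist.} 24, 2399--2430.

Nussbaum, M. and Szko{\l}a, A. (2025). Asymptotic inference in a stationary
quantum time series. arXiv:2512.01026.

Ray, K. and Schmidt-Hieber, J. (2019). Asymptotic nonequivalence of density
estimation and Gaussian white noise for small densities. \emph{Ann. Inst. Henri
Poincar\'e Probab. Stat.} 55, 2195--2208.

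Simon, B. (2005). \emph{Orthogonal Polynomials on the Unit Circle, Part 1.}
American Mathematical Society.

Simon, B. (2009). Weak convergence of CD kernels and applications. \emph{Duke
Math. J.} 146. arXiv:0707.2578.

Stahl, H. and Totik, V. (1992). \emph{General Orthogonal Polynomials.} Cambridge
University Press.
\par}

\end{document}
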